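\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
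\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Large Tate-Shafarevich groups over almost all dihedral fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime, $M$ any quadratic field, and $E/\Q$ an elliptic curve with surjective mod $p$ representation. Order by discriminant the $D_{2p}$-extensions $F/\Q$ containing $M$. We prove that, for $100\%$ of them, the dimension of $\Sha(E/F)[p]$ is asymptotic to an explicit positive multiple of $\log\log|\Delta_F|$, while the $p^\infty$-Selmer rank grows by $0$ or $p-1$ from $M$ to $F$. Moreover, every finite abelian $p$-group embeds in $\Sha(E/F)$ for infinitely many such $F$.
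\end{abstract}

\tableofcontents

\section{Introduction}
Let $E$ be an elliptic curve over a number field $F$ and let $p$ be a prime. The $p$-Selmer group $S_p(E/F)$ is an extension of $\Sha(E/F)[p]$ by $E(F)/pE(F)$. We write $r(E/F)$ for the Mordell-Weil rank and $r_p(E/F)\geq r(E/F)$ for the corank of the $p^\infty$-Selmer group. One expects $\Sha(E/\Q)[p]$ to be unbounded for every $p$. This is known for $p=2,3,5,7,13$ \cite{Kr,Ca,Fi,Ma1}.

For other primes one enlarges the field. Kloosterman \cite{Kl} made $\Sha[p]$ large over fields of degree bounded in terms of $p$. For a fixed curve, it is unbounded over extensions of degree $p$ by Clark and Sharif \cite{CS}. Ouyang and Xie \cite{OX1} proved this for cyclic extensions, after \v{C}esnavi\v{c}ius \cite{Ce} had treated Selmer groups. A fixed cyclic extension and a varying curve are considered in \cite{Ma2,OX2}.

In the dihedral case, Bartel \cite[Theorem 1.1]{Ba} fixed a quadratic field $M$, different from $\Q(\sqrt p)$ if $p\equiv1\bmod4$. He showed that $S_p(E/F)$ is unbounded when both the curve $E/\Q$ and the $D_{2p}$-extension $F\supset M$ of $\Q$ vary. His argument does not decide whether the rank or $\Sha$ is responsible.

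All these results construct special fields or special curves. Here we fix the curve and describe almost every dihedral field. Let $\cF$ be the set of $D_{2p}$-extensions of $\Q$ containing $M$, ordered by the absolute value of the discriminant $\Delta_F$. For $F\in\cF$ put
\[g(F)=\sum_{v\text{ ramified in }F/M}\dim E(M_v)[p].\]

\begin{thm}\label{thm:main}
Let $p$ be an odd prime, $M$ any quadratic field, and $E/\Q$ an elliptic curve with $\Gal(\Q(E[p])/\Q)=\GL_2(\F_p)$. The following hold as $F$ runs through a subset of $\cF$ of density one.
\begin{enumerate}
\item[(i)] We have
\[\dim\Sha(E/F)[p]=g(F)+O(\log\log\log|\Delta_F|)\sim\mu\log\log|\Delta_F|,\]
where
\[\mu=\frac1{p^3-p}\cdot\begin{cases}
2(p^2+1)&\text{if }M=\Q(\sqrt p)\text{ and }p\equiv1\bmod4,\\
2(2p^2+p+1)&\text{if }M=\Q(\sqrt{-p})\text{ and }p\equiv3\bmod4,\\
2p^2+p+1&\text{otherwise.}\end{cases}\]
\item[(ii)] We have $r_p(E/F)-r_p(E/M)\in\{0,p-1\}$.
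\end{enumerate}
\end{thm}

The exponent of $\Sha$ is unbounded as well, although the degree stays $2p$.

\begin{thm}\label{thm:groups}
Let $p$, $M$ and $E$ be as above. Every finite abelian $p$-group embeds in $\Sha(E/F)$ for infinitely many $F\in\cF$ with $r_p(E/F)\leq r_p(E/M)+p-1$.
\end{thm}

\begin{rmrk}
Both theorems are unconditional, and they include the field excluded in \cite{Ba}. The hypothesis on $E$ holds for all semistable curves if $p\geq11$ \cite{Maz}. It also holds for all large $p$ if $E$ has no complex multiplication, and for all $p$ if $E$ is $y^2+y=x^3-x$ \cite{Se}.
\end{rmrk}

\begin{rmrk}
The parity of $(r_p(E/F)-r_p(E/M))/(p-1)$ is determined by $r_p(E/M)$ and the local constants of Mazur and Rubin \cite{MR2}, and it can be odd. Thus (ii) says that the growth is almost always the least that parity allows. This is the dihedral analogue of Smith's theorem on quadratic twists \cite{Sm2}. The closest earlier result known to us is for $p=3$, where Keliher and Park \cite{KP} bound the rank growth for a positive proportion of fields in a non-standard ordering. An analogue of (i) for $2$-Selmer groups of twists over a quadratic field is in \cite{MP}.
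\end{rmrk}

\begin{rmrk}
We do not treat $p=2$ or curves with smaller Galois image. Nor do we prove that the fields in Theorem \ref{thm:groups} have positive density.
\end{rmrk}

The proofs study the twist $E_\chi=\ker(\Res_{F/M}E\to E)$, on which $\Z[\zeta_p]$ acts. Genus theory accounts for $g(F)$. In section 3 we bound the remaining contribution by a first moment calculation of the kind introduced by Heath-Brown \cite{HB} and developed in \cite{Sm2,KS}. This proves (i).

In section 4 we present the higher Selmer groups of $E_\chi$ as kernels of skew-Hermitian matrices, in the spirit of \cite{MR1}. We show that the higher digits of these matrices equidistribute. The idea of taking iterated differences over a grid of twists is Smith's \cite{Sm2}. Our reciprocity calculation is a group ring version of the formula for the variation of the Cassels-Tate pairing in \cite{Sm1,Mo}; see also \cite{KY}. We vary only the silent primes of \cite{MR3}, at which $E[p]$ has no cohomology. A difference of order at least two is then the value, at one varying prime, of a Hecke character ramified at another, so the large sieve applies. Theorem \ref{thm:groups} is deduced in section 5.

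\medskip\noindent\textbf{Notation.} We fix $p,M,E$ as in Theorem \ref{thm:main}. Implied constants may depend on them.

\smallskip
\begin{tabular}{ll}
$G_K$ & the absolute Galois group of a field $K$;\\
$G_\Sigma$ & the largest quotient of $G_\Q$ unramified outside $\Sigma$;\\
$\eps$, $\tau$ & the quadratic character and the non-trivial automorphism of $M$;\\
$(\ ,\ )$ & the Weil pairing, written additively;\\
$\be(x)$ & $\exp(2\pi ix/p)$ for $x\in\F_p$;\\
$\E$, $\Pr$ & mean and proportion over a finite set;\\
$X$, $L$ & a parameter tending to infinity, and $L=\log X$.
\end{tabular}

\smallskip\noindent
We fix a generator of $\mu_p$ and use it to identify the groups $\mu_p$ and $\F_p$. For a $G_\Q$-module $W$ of odd order, the eigenspaces of $\tau$ on $H^1(M,W)$ are $H^1(\Q,W)$ and $H^1(\Q,W(\eps))$. A subgroup equal to its own annihilator is called Lagrangian.

\section{Dihedral twists}
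\subsection{Dihedral extensions via Galois cohomology}
The commutator subgroup of $\GL_2(\F_p)$ is $\SL_2(\F_p)$. Hence $G_{M(\mu_p)}$ acts on $E[p]$ through the whole of $\SL_2(\F_p)$.

\begin{lem}\label{lem:onto}
Let $K'$ be a finite $p$-extension of $M(\mu_p)$, Galois over $M$, and let $K=K'(E[p^N])$ with $N\geq1$. If $c_1,\dots,c_t\in H^1(M,E[p])$ are linearly independent, then $(c_1,\dots,c_t):G_K\to E[p]^t$ is surjective.
\end{lem}
\begin{proof}
Take an element of $G_{M(\mu_p)}$ acting as $-1$ on $E[p]$. A high $p$-power of it acts as $-1$ on $E[p^N]$ and trivially on $K'$, so is central in $\Gal(K/M)$. Therefore $H^1(\Gal(K/M),E[p])=0$, and the $c_i$ stay independent on $G_K$. The image is a $G_M$-submodule of $E[p]^t$. As $E[p]$ is absolutely irreducible, a proper submodule would give a linear relation between the $c_i$.
\end{proof}

Let $W$ be one of $\F_p(\eps)$, $\mu_p(\eps)$, $E[p]$ and $E[p](\eps)$. A non-zero class in $H^1(\Q,W)$ stays non-zero over $M(\mu_p)$ in the first two cases, and over $M(E[p])$ in the others. By Chebotarev's theorem it is non-zero at some prime. We can therefore fix a finite set of places $\Sigma_0$ such that, for all four modules, no non-zero class in $H^1(G_{\Sigma_0},W)$ vanishes at every place of $\Sigma_0$. We include in it $\infty$, $2$, $p$, the bad primes of $E$ and the primes ramified in $M$. The list of modules is closed under duality. So for every finite $\Sigma\supset\Sigma_0$, Poitou-Tate duality gives
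\begin{equation}\label{eq:PT}
\begin{aligned}
H^1(G_\Sigma,W)&\twoheadrightarrow\bigoplus_{\ell\in\Sigma\setminus\Sigma_0}H^1(\Q_\ell,W)/H^1_\ur(\Q_\ell,W),\\
H^2(G_\Sigma,W)&\hookrightarrow\bigoplus_{v\in\Sigma}H^2(\Q_v,W).
\end{aligned}
\end{equation}

For $\ell\notin\Sigma_0$ fix a decomposition group $D_\ell$, a Frobenius element $\phi_\ell\in D_\ell$, and an inertia element $\iota_\ell\in D_\ell$ which multiplies $\ell^{1/p}$ by our generator of $\mu_p$. Evaluation at $\iota_\ell$ identifies $H^1/H^1_\ur$ with
\[W_\ell=\{v\in W:\phi_\ell v=\ell v\}.\]
If $c$ is an unramified class with values in the dual of $W$, then
\begin{equation}\label{eq:tame}
\langle c,c'\rangle_\ell:=\inv_\ell(c\cup c')=\pm(c(\phi_\ell),c'(\iota_\ell)),
\end{equation}
where the bracket on the right is the duality pairing and the sign is universal.

Put $\cX=H^1(\Q,\F_p(\eps))$. We represent its elements by the cocycles vanishing at a fixed element of $G_\Q\setminus G_M$. A non-zero $\chi\in\cX$ restricts to a character of $G_M$ which cuts out a field $F_\chi\in\cF$, and each field arises $p-1$ times.

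Let $\cR$ be the set of primes $\ell\notin\Sigma_0$ with $\ell\equiv\eps(\ell)\bmod p$. For $\ell\in\cR$ we use \eqref{eq:PT} to choose the following classes, all unramified outside $\Sigma_0\cup\{\ell\}$:
\begin{itemize}
\item $\psi_\ell\in\cX$ with $\psi_\ell(\iota_\ell)=1$;
\item $\kappa_\ell\in H^1(\Q,\mu_p(\eps))$ with $\kappa_\ell(\iota_\ell)=1$, if $\ell$ splits in $M$;
\item $c_{\ell,v}\in H^1(\Q,W)$ with $c_{\ell,v}(\iota_\ell)=v$, linear in $v\in W_\ell$, for $W=E[p]$ and $W=E[p](\eps)$.
\end{itemize}
Then $\cX=H^1(G_{\Sigma_0},\F_p(\eps))\oplus\bigoplus_{\ell\in\cR}\F_p\psi_\ell$, and the first summand is finite. Let $f(\chi)$ be the product of the primes outside $\Sigma_0$ at which $\chi$ ramifies. The conductor-discriminant formula gives $|\Delta_{F_\chi}|\asymp f(\chi)^{2(p-1)}$.

\begin{defn}
A prime $\ell\notin\Sigma_0$ is \emph{silent} if it splits in $M$ and $\phi_\ell$ acts as $-1$ on $E[p]$.
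\end{defn}
Silent primes lie in $\cR$ and have positive density. At such a prime $H^i(\Q_\ell,E[p])=0$ for all $i$. The same then holds for every successive extension of copies of $E[p]$.

\subsection{Selmer groups of twists}
Let $\cO=\Z_p[\zeta]$ with $\zeta$ of order $p$, and give it the involution $\bar\zeta=\zeta^{-1}$. The uniformiser $\varpi=(\zeta-\zeta^{-1})/2$ satisfies $\bar\varpi=-\varpi$ and $\zeta\equiv1+\varpi\bmod\varpi^2$. For $\chi\in\cX$ let $T_\chi=T_pE\otimes\cO$, with the action
\[g(x\otimes a)=gx\otimes\zeta^{\chi(g)}a^g.\]
Here $a^g=a$ for $g\in G_M$, and $a^g=\bar a$ otherwise. Then $T_\chi/\varpi=E[p]$. The Weil pairing extends to a perfect pairing $(x\otimes a,x'\otimes a')=(x,x')a\overline{a'}$.

For a place $v$ of $M$, let $\cL_{v,j}\subset H^1(M_v,T_\chi/\varpi^j)$ be the local condition induced by the Bloch-Kato subspace of $H^1(M_v,T_\chi\otimes\Q)$. It depends only on $\chi|G_{M_v}$, and it is Lagrangian \cite[\S3]{BK}, \cite[Appendix A]{MR2}. Its reduction modulo $\varpi$, and its inverse image under $\varpi^{j-1}:E[p]\to T_\chi/\varpi^j$, both equal $\cL_{v,1}$.

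Suppose that $v$ lies outside $\Sigma_0$. If $\chi$ is unramified at $v$, then $\cL_{v,j}$ is the unramified subgroup. If $\chi$ is ramified, then $\cL_{v,1}$ consists of the classes $g\mapsto\varpi^{-1}(g-1)\tilde x$, where $\tilde x\in T_\chi$ lifts a point $x\in E(M_v)[p]$. Such a class equals $\chi\cdot x$ on inertia. Hence $\cL_{v,1}$ is a complement to the unramified subgroup.

These conditions define Selmer groups $\Sel_j(\chi)\subset H^1(M,T_\chi/\varpi^j)$ and, in the limit, $\Sel(\chi)\subset H^1(M,T_\chi\otimes\Q_p/\Z_p)$. They are $\cO$-modules with a semilinear action of $\tau$. Since $E(M)[p]=0$, division by $\varpi^j$ identifies $\Sel_j(\chi)$ with $\Sel(\chi)[\varpi^j]$. This identification commutes with $\tau$ for even $j$.

For $\chi\neq0$, the module $T_\chi$ is the Tate module of $E_\chi=\ker(\Res_{F_\chi/M}E\to E)$, and $\Sel(\chi)$ is its $p^\infty$-Selmer group \cite[\S3]{MR2}. Writing $r(\chi)$ for the $\cO$-corank of $\Sel(\chi)$, we have
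\begin{equation}\label{eq:rank}
r_p(E/F_\chi)=r_p(E/M)+(p-1)r(\chi),\qquad r(\chi)\leq\dim\Sel_1(\chi).
\end{equation}

\subsection{Typical conductors and the large sieve}
Let $\cN(X)$ count the $\chi$ with $f(\chi)\leq X$. A product of $j$ distinct primes of $\cR$ occurs as $f(\chi)$ with multiplicity proportional to $(p-1)^j$. By Wirsing's theorem \cite{Wi},
\[\cN(X)\asymp\frac X{\log X}\exp\Big(\sum_{\ell\in\cR,\ \ell\leq X}\frac{p-1}\ell\Big).\]
The density of $\cR$ is $1/(p-1)$ or $2/(p-1)$, so $\cN(X)$ has order $X$ or $X\log X$. In particular $\cN(2X)\ll\cN(X)$. Hence ordering by $f$ and ordering by discriminant give the same sets of density zero. From now on ``almost all $\chi$'' means all but $o(\cN(X))$ of those with $f(\chi)\leq X$.

\begin{lem}\label{lem:normal}
Let $0\leq g_\ell\leq4$, possibly depending on $X$, and suppose that $G=(p-1)\sum_{\ell\in\cR,\,\ell\leq X}g_\ell/\ell$ tends to infinity. Then $\sum_{\ell\mid f(\chi)}g_\ell\sim G$ for almost all $\chi$.
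\end{lem}
\begin{proof}
The upper bound for sums of non-negative multiplicative functions \cite[Theorem 01]{HT} gives, for $|s|\leq1$,
\[\E\exp\Big(s\sum_{\ell\mid f(\chi)}g_\ell\Big)\ll\exp\Big((p-1)\sum_{\ell\in\cR,\ \ell\leq X}\frac{e^{sg_\ell}-1}\ell\Big)=\exp(sG+O(s^2G)).\]
Apply Markov's inequality with $s=\pm G^{-1/2}$.
\end{proof}

The \emph{type} of $\ell\in\cR$ consists of the image of $\phi_\ell$ in $\Gal(M(E[p])/\Q)$ and of the restrictions of $\psi_\ell,\kappa_\ell,c_{\ell,v}$ to the places of $\Sigma_0$. There are finitely many types. Put $y_0=\exp((\log L)^2)$, and cut $(y_0,\infty)$ into consecutive intervals $(z/(1+L^{-1}),z]$. A \emph{cell} of height $z$ is the set of primes of one type in such an interval. A \emph{box} is a set
\[\Big\{\chi^\flat+\sum_{i=1}^ra_i\psi_{\ell_i}:\ \ell_i\in I_i\Big\},\]
where $\chi^\flat$ is unramified at the primes above $y_0$, the $a_i\in\F_p^\times$ are fixed, and the $I_i$ are cells of heights $z_1<\dots<z_r$.

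\begin{lem}\label{lem:boxes}
Fix $m\geq1$. Almost all $\chi$ lie in a disjoint union of boxes on which $f\leq2X$ and which have the following properties.
\begin{enumerate}
\item[(a)] $r\ll\log L$, and $f(\chi^\flat)$ has $O(\log\log L)$ prime factors.
\item[(b)] $\#I_i\geq z_i/L^3$ for all $i$.
\item[(c)] At least $m$ cells consist of silent primes and have height at least $\exp(L^{4/5})$.
\end{enumerate}
\end{lem}
\begin{proof}
If $d$ has at most two prime factors, the number of $\chi$ with $f(\chi)\leq X$ and $d\mid f(\chi)$ is $\ll\cN(X/d)\ll\cN(X)/d$. The sum of $1/\ell$ over one interval is $O(1/L)$. So the proportion of $\chi$ ramified at two primes of one interval is $O(L^{-1}\log L)$. The other $\chi$ each lie in a unique box.

There are $O(L^2)$ cells of height at most $2X$. Hence the proportion of $\chi$ ramified in a cell violating (b) is $O(1/L)$. Lemma \ref{lem:normal} gives (a) and (c) for almost all $\chi$. Finally $(1+L^{-1})^r\leq2$.
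\end{proof}
We call these boxes \emph{good}. Our source of cancellation is the following form of Linnik's large sieve argument.

\begin{lem}\label{lem:sieve}
For every $d$ there is a constant $C$ with the following property. Let $K$ be a number field of degree at most $d$, let $z\geq3$, and let $0<\delta<1$. Let $\beta$ be a function bounded by $1$ on a set of at most $z$ primes of $K$, each of norm at most $z$. Let $\rho$ be the number of finite order Hecke characters $\varphi$ with
\[|\Delta_K|\,\mathrm N(\mathrm{cond}\,\varphi)\leq Z\qquad\text{and}\qquad\Big|\sum_{\mathfrak l}\beta(\mathfrak l)\varphi(\mathfrak l)\Big|\geq\delta z.\]
If $h\geq1$ is an integer with $z^{h/2}\geq CZ^C(h/\delta^2)^h$, then $\rho\leq C(h/\delta^2)^h(h\log z)^d$.
\end{lem}
\begin{proof}
Write the $h$-th power of the sum as $\sum a_{\mathfrak n}\varphi(\mathfrak n)$. Here $\mathrm N\mathfrak n\leq z^h$ and $\sum|a_{\mathfrak n}|^2\leq h^hz^h$. Add the absolute values over the $\rho$ characters and apply Cauchy-Schwarz in $\mathfrak n$. This gives
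\[\rho^2(\delta z)^{2h}\ll h^hz^h\sum_{\varphi,\varphi'}\Big|\sum_{\mathfrak n}\varphi(\mathfrak n)\overline{\varphi'(\mathfrak n)}\exp(-\mathrm N\mathfrak n/z^h)\Big|.\]
For $\varphi=\varphi'$ the inner sum is $\ll_d z^h(h\log z)^d$, by comparison with the $d$-fold divisor function. For $\varphi\neq\varphi'$ the associated $L$-function is entire. Mellin inversion and the convexity bound on the critical line then give $\ll_d z^{h/2}Z^{O(1)}$. For large $C$, the hypothesis on $h$ lets us absorb these terms in the left side.
\end{proof}
We will also use the fact that a field of bounded degree, unramified outside a finite set $P$, has $\log|\Delta|\ll\sum_{\ell\in P}\log\ell$.

\section{Large Tate-Shafarevich groups}
\subsection{Genus theory}
\begin{lem}\label{lem:genus}
For $F=F_\chi$ we have $\dim\Sha(E/F)[p]=g(F)+O(1+\dim\Sel_1(\chi))$.
\end{lem}
\begin{proof}
Let $\sigma$ generate $\Gal(F/M)$. Since $E(F)[p]=0$, the $\sigma$-invariants of $S_p(E/F)$ are the classes in $H^1(M,E[p])$ which become Selmer classes over $F$. At a prime outside $\Sigma_0$ which is unramified in $F$, such a class must be unramified. At a prime dividing $f(\chi)$ there is no condition, because every class becomes unramified over $F$.

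By \eqref{eq:PT}, the classes unramified outside $\Sigma_0$ and $f(\chi)$ form a space of dimension $g(F)+O(1)$. The conditions at $\Sigma_0$ have bounded codimension. So the invariants have dimension $g(F)+O(1)$.

The endomorphism $\sigma-1$ of $\Res_{F/M}E$ factors through $E_\chi$. Hence the dimension of $(\sigma-1)S_p(E/F)$ is at most $\dim\Sel(\chi)[p]\leq(p-1)\dim\Sel_1(\chi)$. It remains to subtract $r(E/F)$, which is bounded by \eqref{eq:rank}.
\end{proof}

\subsection{The first Selmer group of a twist}
\begin{prop}\label{prop:first}
For almost all $\chi$ we have $\dim\Sel_1(\chi)\ll\log\log L$.
\end{prop}
\begin{proof}
Fix a good box, and let $W$ be $E[p]$ or $E[p](\eps)$. The corresponding eigenspace of $\Sel_1(\chi)$ is cut out in $H^1(\Q,W)$ by Lagrangian local conditions $\cL_\ell$. The space $\cV=\prod_iW_{\ell_i}$ is constant on the box, and $\#\cV\leq L^{O(1)}$. For $v\in\cV$ put $c_v=\sum_ic_{\ell_i,v_i}$. Let $\mathcal Z(\chi)$ count the $v$ for which $c_v$ satisfies the conditions at $\ell_1,\dots,\ell_r$.

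The $c_v$ form a subspace of codimension $O(\log\log L)$ among the classes unramified outside $\Sigma_0$ and $f(\chi)$. By Markov's inequality, it therefore suffices to prove that $\E\mathcal Z\ll\log L$.

For $w\in W_{\ell_j}$, let $t_j(w)\in\cL_{\ell_j}$ be the unique class with value $w$ at $\iota_{\ell_j}$. As $\cL_{\ell_j}$ is Lagrangian,
\[\mathcal Z(\chi)=\frac1{\#\cV}\sum_{v,w\in\cV}\be(\Omega(v,w)),\qquad\Omega(v,w)=\sum_{i,j}\langle c_{\ell_i,v_i},t_j(w_j)\rangle_{\ell_j}.\]
Suppose that $v_i\otimes w_j=w_i\otimes v_j$ for all $i<j$. Then $v$ and $w$ are linearly dependent, or both are supported on the same single index. Such pairs contribute $O(1+r)$.

Now fix a pair with $v_i\otimes w_j\neq w_i\otimes v_j$ for some $i<j$. Fix all the primes except $\ell=\ell_i$ and $\ell'=\ell_j$. By \eqref{eq:tame}, an off-diagonal term of $\Omega$ depends only on its own two primes. The types are fixed, so global reciprocity gives
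\[\langle c_{\ell',v_j},t_i(w_i)\rangle_\ell=\langle c_{\ell',v_j},c_{\ell,w_i}\rangle_\ell=\mathrm{const}-\langle c_{\ell,w_i},c_{\ell',v_j}\rangle_{\ell'}.\]
If $\ell$ splits in $M$, it likewise gives $\psi_{\ell'}(\phi_\ell)=\mathrm{const}\pm\kappa_\ell(\phi_{\ell'})$.

The diagonal term at a prime $q$ depends on the other primes only through their contribution to $\chi|D_q$. This contribution lies in $H^1_\ur(\Q_q,\F_p(\eps))$, which is $\F_p$ if $q$ splits and $0$ otherwise. Expand each diagonal factor of $\be(\Omega)$ in characters of this group. Then $\be(\Omega)$ becomes a sum of at most $p^r$ terms $\alpha(\ell)\beta(\ell')\be(\varphi_\ell(\phi_{\ell'}))$, where $|\alpha|,|\beta|\leq1$ and
\[\varphi_\ell(g)=\pm\big((c_{\ell,v_i}(g),w_j)-(c_{\ell,w_i}(g),v_j)\big)+x\psi_\ell(g)+x'\kappa_\ell(g).\]
Here $x,x'\in\F_p$ are constants, with $x=0$ if $\ell'$ is inert and $x'=0$ if $\ell$ is inert.

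The group generated by $G_{M(E[p])}$ and $\phi_{\ell'}$ is the same for all $\ell'\in I_j$; call it $G_K$. Since $v_j,w_j\in W_{\ell'}$, the functionals $(\cdot,v_j)$ and $(\cdot,w_j)$ are $G_K$-invariant. So $\varphi_\ell$ is a homomorphism on $G_K$, unramified outside $\Sigma_0\cup\{\ell\}$. For $g\in G_{M(\mu_p)}$ we have
\[\varphi_\ell(g\iota_\ell g^{-1})=\pm\big((gv_i,w_j)-(gw_i,v_j)\big)+x+x'.\]
This is not always zero, because $\SL_2(\F_p)$ spans the matrix algebra and contains $-1$. Hence $\varphi_\ell$ ramifies above $\ell$, and the characters $\varphi_\ell$ for $\ell\in I_i$ are distinct.

Each $\phi_{\ell'}$ is the Frobenius of a prime of $K$ of norm $\ell'$. Apply Lemma \ref{lem:sieve} with $z=z_j$, $Z=z^{O(1)}$, $h$ a large constant and $\delta=\exp(-(\log L)^{3/2})$. Outside a set of $\delta^{-O(1)}$ primes $\ell$, the mean over $\ell'$ is at most $L^3\delta$ in absolute value. Since $\#I_i\geq y_0/L^3$, we get $|\E\,\be(\Omega(v,w))|\leq L^{O(1)}\delta$. All such pairs together therefore contribute $o(1)$.
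\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Almost all $\chi$ have $f(\chi)\geq\sqrt X$, so that $\log\log|\Delta_{F_\chi}|\sim\log L$. Lemma \ref{lem:genus} and Proposition \ref{prop:first} give the first formula. For the second, apply Lemma \ref{lem:normal} to $g_\ell=\sum_{v\mid\ell}\dim E(M_v)[p]$.

The split primes of $\cR$ have density $1/[M(\mu_p):\Q]$, and their Frobenius elements equidistribute in $\SL_2(\F_p)$. This group has $p^2-1$ non-trivial unipotent elements. So the mean of $g_\ell$ over these primes is $2(p^2+1)/(p^3-p)$.

The inert primes of $\cR$ have the same density, except that there are none if $M=\Q(\sqrt p)$ and $p\equiv1\bmod4$. Their Frobenius elements equidistribute among the matrices of determinant $-1$. We have $g_\ell=2$ for the $p^2+p$ matrices with eigenvalues $1,-1$, and $g_\ell=0$ otherwise. Adding the two contributions and multiplying by $p-1$ gives $\mu$.
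\end{proof}

\section{Selmer ranks}
\subsection{Grids and skew-Hermitian forms}
Fix $N\geq1$ and put $m=N(p-1)$, so that $\varpi^m\cO=p^N\cO$. Implied constants may now also depend on $N$.

\begin{defn}
Let $\chi^\flat\in\cX$ be such that $f(\chi^\flat)\leq2X$ has $O(\log L)$ prime factors. Let $\Sigma$ consist of these primes and $\Sigma_0$. A \emph{grid} is a set
\[\Big\{\chi^\flat+\sum_{i=1}^ma_i\psi_{\ell_i}:\ \ell_i\in J_i\Big\},\]
where the $a_i\in\F_p^\times$ are fixed and the $J_i$ are disjoint sets of silent primes outside $\Sigma$, such that
\begin{enumerate}
\item[(a)] the restrictions of $\psi_\ell$ to the places of $\Sigma$ are constant on each $J_i$;
\item[(b)] $J_i\subset[1,z_i]$ and $\#J_i\geq z_i\exp(-L^{1/5})$, where $\exp(L^{4/5})\leq z_i\leq2X$.
\end{enumerate}
\end{defn}

Fix a grid. All its members give the same local conditions on $E[p]$, and hence the same group $\Sel_1$. Its dimension $n$ is $O(\log L)$.

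\begin{lem}\label{lem:Q}
There is a set $Q$ of at most $n$ primes $q\leq X^{O(1)}$, outside $\Sigma$ and inert in $M$, such that $\Sel_1$ injects into $\bigoplus_{q\in Q}H^1(M_q,E[p])$ and each $\phi_q$ has order prime to $p$ on $E[p^N]$.
\end{lem}
\begin{proof}
It is enough to detect one non-zero eigenvector $c\in\Sel_1$ at a time. View it in $H^1(\Q,W)$, where $W$ is $E[p]$ or $E[p](\eps)$. The image of $G_\Q\setminus G_M$ in $\GL(W)$ contains a coset of $\SL_2(\F_p)$. So some $g\notin G_M$ has eigenvalue $1$ on $W$. Replacing $g$ by a $p$-power, we may assume that it has order prime to $p$ on $E[p^N]$. By Lemma \ref{lem:onto} we can multiply $g$ by an element of $G_{M(E[p^N])}$ to arrange that $c(g)\notin(g-1)W$.

Take the Galois field cut out by $M$, $E[p^N]$ and $c$, and adjoin the square root of the product of the primes in $\Sigma$. The result has bounded degree and is ramified exactly at the primes of $\Sigma$. By the bound for the least prime in Chebotarev's theorem \cite{LMO}, some unramified prime $q\leq X^{O(1)}$ has Frobenius conjugate to $g$.
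\end{proof}

Put $\cH=\bigoplus_{q\in Q}H^1(M_q,E[p^N])$. The Frobenius elements have order prime to $p$, so the unramified part $\cH_\ur$ and the quotient $\cH/\cH_\ur$ are free over $\Z/p^N$. For the same reason, the formation of $\cH$ commutes with tensoring the coefficients with any $\Z/p^N$-module.

The local pairings give a perfect symmetric $\tau$-invariant form $\langle\ ,\ \rangle$ on $\cH$. As $p$ is odd, the Lagrangian $\cH_\ur$ has a $\tau$-stable Lagrangian complement $\cH'$. Choose a $\tau$-stable decomposition $\cH_\ur=U\oplus U_1$ such that $U/pU$ is the image of $\Sel_1$. Let $U^*$ be the annihilator of $U_1$ in $\cH'$. Then $U^*$ is dual to $U$, and $Y=U^*\oplus U_1$ is Lagrangian.

We next interpolate between members of the grid. Let $\chi$ be the member with primes $\ell_1,\dots,\ell_m$. For $i$ in a subset $I$ of $\{1,\dots,m\}$, choose $\ell_i'\in J_i$ and put $\eta_i=a_i(\psi_{\ell_i'}-\psi_{\ell_i})$. This class is trivial at the places of $\Sigma$. Define
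\[R=(\cO/p^N)[\gamma_i:i\in I]/(\gamma_i^p-1),\qquad\bar\gamma_i=\gamma_i^{-1},\qquad\theta=\zeta^\chi\prod_{i\in I}\gamma_i^{\eta_i}.\]
Let $W_\theta=T_pE\otimes R$, with the action and the pairing defined as for $T_\chi$, using $\theta$ in place of $\zeta^\chi$.

At a place $v$ of $M$ above $\Sigma$, the module $W_\theta$ is a direct sum of copies of $T_\chi/p^N$, and we impose the condition $\cL_{v,m}$ on each copy. At silent primes there is no cohomology. At the remaining places outside $Q$ we impose the unramified condition. All these conditions are Lagrangian.

For $q\in Q$, the cocycle $\theta$ is trivial on $G_{M_q}$, since it is unramified and $\theta(\phi_q^2)=\theta(\phi_q)\overline{\theta(\phi_q)}=1$. Define
\[\loc:H^1(M,W_\theta)\to\cH\otimes R\]
by restricting to each $G_{M_q}$ and multiplying by $\theta(\phi_q)^{-1/2}$. The square root is taken in the $p$-group generated by $\zeta$ and the $\gamma_i$. This factor preserves the Hermitian extension of $\langle\ ,\ \rangle$, and it makes $\loc$ commute with the semilinear actions of $\tau$.

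\begin{lem}\label{lem:form}
For $u\in U\otimes R$ there is a unique class $c_u\in H^1(M,W_\theta)$ which satisfies the local conditions outside $Q$ and has $\loc c_u\in u+Y\otimes R$. The sesquilinear form $A_\theta(u,u')=\langle\loc c_u,u'\rangle$ satisfies
\begin{equation}\label{eq:sym}
A(u',u)=-\overline{A(u,u')},\qquad A(\tau u,\tau u')=\overline{A(u,u')}.
\end{equation}
The classes and the forms commute with the substitutions $\gamma_i\mapsto1$ and $\gamma_i\mapsto\zeta$. If $I$ is empty we write $A_\chi$ for the form. Its kernel is $\tau$-equivariantly isomorphic to $\Sel_m(\chi)$.
\end{lem}
\begin{proof}
We claim that the Selmer group with the condition $Y\otimes R$ at $Q$ is zero. Otherwise it has a non-zero element killed by the maximal ideal $\mathfrak m$ of $R$. No subquotient of $W_\theta$ has non-zero $G_M$-invariants, so this element comes from a class $c$ with values in $W_\theta[\mathfrak m]\cong E[p]$. The class $c$ satisfies the conditions of $\Sel_1$ outside $Q$, and its localisation lies in $Y/pY$. By reciprocity it is orthogonal to the image $U/pU$ of $\Sel_1$, so its $U^*$-component vanishes. Then $c\in\Sel_1$, and its localisation lies in both $U/pU$ and $U_1/pU_1$. Hence $c=0$, proving the claim.

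This Selmer structure is self-dual. So, by Poitou-Tate duality, the classes satisfying the conditions outside $Q$ map bijectively onto $(\cH/Y)\otimes R$. This defines $c_u$. Uniqueness gives the compatibility with substitutions, and it gives $\tau c_u=c_{\tau u}$, whence the second identity in \eqref{eq:sym}. The first is the reciprocity law $\langle\loc c_u,\loc c_{u'}\rangle=0$, since $U$ and $Y$ are isotropic.

Finally, let $I$ be empty. Every class in $\Sel_m(\chi)$ localises into $(U\oplus U_1)\otimes R$, so it is some $c_u$. And $c_u$ is unramified at $Q$ exactly when its $U^*$-component vanishes, that is, when $A_\chi(u,\cdot)=0$.
\end{proof}

\subsection{Equidistribution}
Let $\cA$ be the group of sesquilinear forms on $V=U\otimes\cO/p^N$ satisfying \eqref{eq:sym}. In a basis of $\tau$-eigenvectors with signs $s_i$, such a form has zero diagonal. Its entries $A_{ij}$ with $i<j$ are arbitrary subject to $\overline{A_{ij}}=s_is_jA_{ij}$.

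Let $\cA_k$ be the subgroup of forms divisible by $\varpi^k$. For $k<m$, division by $\varpi^k$ identifies $\cA_k/\cA_{k+1}$ with the bilinear forms $B$ on $U/pU$ whose matrices satisfy
\begin{equation}\label{eq:B}
B_{ji}=-(-1)^kB_{ij},\qquad B_{ij}=0\text{ unless }s_is_j=(-1)^k.
\end{equation}
A character $\lambda$ of $\cA$ has \emph{level} $k$ if it is trivial on $\cA_{k+1}$ but not on $\cA_k$. It has \emph{width} at most $t$ if its restriction to $\cA_k$ depends only on the restriction of $B$ to a $\tau$-stable subspace of dimension at most $t$.

\begin{prop}\label{prop:equi}
Fix $t$. If $X$ is large enough, then for every grid and every character $\lambda$ of level $k\geq2$ and width at most $t$ we have
\[|\E\,\lambda(A_\chi)|\leq\exp(-L^{1/5}).\]
\end{prop}
\begin{proof}
Decreasing $t$ if necessary, choose part $u_1,\dots,u_t$ of an eigenbasis of $U$ such that $\lambda$ is given on $\cA_k$ by $\be(\sum b_{ij}B(u_i,u_j))$. We may assume that the matrix $(b_{ij})$ itself satisfies \eqref{eq:B}. It is non-zero, and its diagonal is zero.

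\smallskip\noindent\emph{Step 1: differences.}
Fix $\ell_{k+1},\dots,\ell_m$ and take $I=\{1,\dots,k\}$. Applying Cauchy-Schwarz once in each of the first $k$ variables gives
\begin{equation}\label{eq:CS}
|\E\,\lambda(A_\chi)|^{2^k}\leq\E\,\lambda\Big(\sum_{\alpha\in\{0,1\}^k}(-1)^{k-|\alpha|}A_{\chi+\sum\alpha_i\eta_i}\Big),
\end{equation}
where the mean on the right is over all $\ell_i,\ell_i'\in J_i$ with $i\leq k$.

Consider the rings
\[R_0=\F_p[x_2,\dots,x_{k-1}],\qquad R_1=R_0[x_1],\qquad R_2=R_1[x_k],\]
always with $x_i^2=0$ and $\bar x_i=-x_i$. They are quotients of $R$ under $\zeta\mapsto1$ and $\gamma_i\mapsto1+x_i$, the missing variables being set to zero.

The forms in \eqref{eq:CS} are specialisations of $A_\theta$. Expand $A_\theta$ in monomials in the $\gamma_i-1$. The alternating sum kills every monomial which omits a variable, and it sends any other monomial of degree $d$ to $(\zeta-1)^d$. So it is congruent to $\varpi^kB$ modulo $\varpi^{k+1}$, where $B$ is the coefficient of $x_1\cdots x_k$ in the image of $A_\theta$ over $R_2$. The right side of \eqref{eq:CS} is thus the mean of $\be(\Phi)$, with
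\[\Phi=\sum_{i,j}b_{ij}B(u_i,u_j).\]
The tuples with some $\ell_i=\ell_i'$ are negligible, and we omit them. Fix all the primes except $\ell_1'$ and $\ell_k'$. It suffices to show that the mean of $\be(\Phi)$ over these two is $\ll\exp(L^{1/5}-L^{1/4})$.

\smallskip\noindent\emph{Step 2: affine actions.}
For $j=0,1,2$ let $\bW_j$ be the sum of $t$ copies of $W_\theta\otimes_RR_j$, the $i$-th copy being twisted by $\eps$ if $s_i=-1$. The tuple $(c_{u_1},\dots,c_{u_t})$ gives a class in $H^1(\Q,\bW_j)$. Represent these classes by cocycles $\bc_0,\bc_1,\bc_2$, each lifting the previous one. By Lemma \ref{lem:form} we can take $\bc_0$ independent of $\ell_1'$ and $\ell_k'$, and $\bc_1$ independent of $\ell_k'$. Let $P_j$ consist of $\Sigma$, $Q$ and the primes ramified in $\bW_j$. Then $\bc_j$ factors through $G_{P_j}$.

The group $G_\Q$ acts on the set $\bW_j$ by $g*y=gy-\bc_j(g)$. A decomposition group of a silent prime has exactly one fixed point, because its $H^0$ and $H^1$ vanish.

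We claim that $G_{M(\mu_p)}$ is transitive on $\bW_0$. Let $K'$ be the compositum of $M(E[p])$ and the fields of $\eta_2,\dots,\eta_{k-1}$. Then $\bc_0(G_{K'})$ is a $G_M$-submodule of $\bW_0$. It is an $R_0$-submodule, because $\iota_{\ell_i'}$ acts as $1+a_ix_i$ for $1<i<k$. The reductions of the $c_{u_i}$ in $H^1(M,E[p])$ are independent, as their localisations are. By Lemma \ref{lem:onto} the submodule maps onto $E[p]^t$. By Nakayama's lemma it is all of $\bW_0$, which proves the claim.

\smallskip\noindent\emph{Step 3: a reciprocity law.}
For $y,y'\in\bW_1$, let $[y,y']$ be the coefficient of $x_1\cdots x_{k-1}$ in $\sum b_{ij}(y_i,y_j')$. By \eqref{eq:B} this is an equivariant pairing with values in $\mu_p(\eps)$.

The $2$-cocycle $\bc_1\cup\bc_1$ is locally trivial at every place of $P_1$. Above $\Sigma$ this holds because all coefficients of $\bc_1$ lie in the isotropic subgroup $\cL_{v,1}$. At silent primes $\bc_1$ is a coboundary. At $q\in Q$ we have $H^2(\Q_q,\mu_p(\eps))=0$, because $q$ is inert. By \eqref{eq:PT} there is therefore a cochain $\xi$ on $G_{P_1}$ with $d\xi=\bc_1\cup\bc_1$. This equation implies that
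\[g*(y,\nu)=\big(g*y,\ g\nu+\xi(g)-[g*y,\bc_1(g)]\big)\]
defines an action on $\bW_1\times\mu_p(\eps)$.

Let $D$ be a decomposition group of a silent prime, with fixed point $y\in\bW_1$. It translates the fibre over $y$ by the homomorphism
\[\xi_D(x)=\xi(x)-[y,\bc_1(x)]\qquad(x\in D).\]
Consequently
\begin{equation}\label{eq:conj}
\xi_{gDg^{-1}}(gxg^{-1})=\xi_D(x)\qquad\text{for }g\in G_{M(\mu_p)}.
\end{equation}
By adding multiples of the $\kappa_\ell$ to $\xi$, we make $\xi_D$ unramified at the silent primes of $P_1\setminus\Sigma$. At silent primes outside $P_1$ it is unramified already. Our choice of $\xi$ does not involve $\ell_k'$.

Write $\bc_2=\bc_1+x_k\bc'$, where $\bc'$ has values in $\bW_1(\eps)$. The cocycle condition reads $d\bc'=-\eta_k\cup\bc_1$. Hence
\[\omega=\bc'\cup\bc_1-\eta_k\cup\xi\]
is a $2$-cocycle of $G_{P_2}$ with values in $\mu_p$. We compute its local invariants.
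\begin{itemize}
\item Let $v$ be a place of $M$ above $\Sigma$. Then $\eta_k$ vanishes on $G_{M_v}$, and the coefficients of $\bc'$ and $\bc_1$ lie in $\cL_{v,1}$. So the invariant is zero.
\item Let $q\in Q$. Again $\eta_k$ vanishes on $G_{M_q}$. Apart from a unitary factor shared with $\loc\bc_1$, the $x_k$-coefficient of $\loc\bc_2$ at $q$ is $\bc'-\frac12\eta_k(\phi_q)\bc_1$. As $\bc_1\cup\bc_1$ is trivial, its pairing with $\loc\bc_1$ under $[\ ,\ ]$ is $\inv_{M_q}\omega=2\inv_q\omega$. On the other hand, the $x_k$-coefficient of $\loc c_{u_i}$ lies in $Y\otimes R_1$, and $\loc c_{u_j}\equiv u_j$ modulo the isotropic subgroup $Y\otimes R$. The definition of $A_\theta$ therefore gives $2\sum_{q\in Q}\inv_q\omega=\Phi$.
\item Let $D$ belong to a silent prime of $P_2\setminus\Sigma$. On $D$ we have $\bc_2=d(y+x_ky')$, so $\bc'=dy'+\eta_k\cup y$. Thus $\omega$ is cohomologous to $-\eta_k\cup\xi_D$. Its invariant vanishes unless $\eta_k$ is ramified.
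\end{itemize}
The invariants add up to zero. So \eqref{eq:tame} yields
\begin{equation}\label{eq:Phi}
\Phi=\pm2a_k\big(\xi_{D_{\ell_k'}}(\phi_{\ell_k'})-\xi_{D_{\ell_k}}(\phi_{\ell_k})\big).
\end{equation}

\smallskip\noindent\emph{Step 4: Hecke characters.}
Let $G_K$ be the stabiliser of $0\in\bW_0$ in $G_{M(\mu_p)}$. The field $K$ has bounded degree, is unramified outside $P_0$, and does not depend on $\ell_1'$ or $\ell_k'$. On $G_K$ the cocycle $\bc_1$ takes values in $x_1\bW_1$, which is isotropic. So $\xi$ restricts to a homomorphism
\[\varphi_{\ell_1'}:G_K\to\F_p,\]
unramified outside $P_1=P_0\cup\{\ell_1,\ell_1'\}$.

For $\ell\in J_k$, use Step 2 to choose a $G_{M(\mu_p)}$-conjugate $D$ of $D_\ell$ which fixes $0\in\bW_0$. It defines a prime $\mathfrak l$ of $K$ of norm $\ell$, independently of $\ell_1'$. The fixed point of $D$ in $\bW_1$ lies in $x_1\bW_1$, so $\xi_D=\xi|D$. By \eqref{eq:conj} and \eqref{eq:Phi}, when $\ell_k'=\ell$ we have
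\[\Phi=\pm2a_k\varphi_{\ell_1'}(\mathrm{Frob}_{\mathfrak l})+(\text{a term independent of }\ell).\]

We show that $\varphi_{\ell_1'}$ ramifies above $\ell_1'$. Let $(D,\iota)$ be a $G_{M(\mu_p)}$-conjugate of $(D_{\ell_1'},\iota_{\ell_1'})$, and let $y\in\bW_1$ be the fixed point of $D$. Then $\iota\in G_K$, $\xi_D(\iota)=0$ and $\bc_1(\iota)=\iota y-y=a_1x_1y$. Therefore
\[\varphi_{\ell_1'}(\iota)=a_1[y,x_1y]=-a_1\cdot\Big(\text{coefficient of }x_2\cdots x_{k-1}\text{ in }\sum b_{ij}(y_i,y_j)\Big).\]
This depends only on the image of $y$ in $\bW_0$, which by Step 2 we may prescribe. Take $i\neq j$ with $b_{ij}\neq0$, and a basis $e_1,e_2$ of $E[p]$. Let $y_i=x_2\cdots x_{k-1}e_1$, let $y_j=e_2$, and let the other components be zero. By \eqref{eq:B} the coefficient is then $2b_{ij}(e_1,e_2)\neq0$.

It follows that the characters $\varphi_{\ell_1'}$ are distinct. By Lemma \ref{lem:Q} we have $\sum_{\ell\in P_1}\log\ell\ll L\log L$. So Lemma \ref{lem:sieve} applies with
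\[z=z_k,\qquad\log Z\ll L\log L,\qquad h=\lceil L^{1/4}\rceil,\qquad\delta=\exp(-L^{1/4}).\]
For all but $\exp(O(L^{1/2}))$ primes $\ell_1'$, the sum of $\be(\Phi)$ over $\ell_k'$ is $O(\delta z_k)$. Since $\#J_1\geq\exp(L^{4/5}-L^{1/5})$ and $\#J_k\geq z_k\exp(-L^{1/5})$, this gives the bound required in Step 1.
\end{proof}

\subsection{Bounding the corank}
\begin{prop}\label{prop:corank}
Uniformly in the grid, $\Pr(r(\chi)\geq2)\leq4p^{1-m/2}+o(1)$ as $X\to\infty$.
\end{prop}
\begin{proof}
Put $\Lambda=p^{m/2-1}$. Each eigenspace $V^s$ of $\tau$ is free of rank $n$ over $\cO^+/p^N$, where $\cO^+$ is the fixed ring of the involution. This ring has uniformiser $\varpi^2$, so $\#\varpi^2V^s=\Lambda^n$. Fix a coset $\mathcal C$ of $\cA_2$ in $\cA$. Let $\nu_s$ be the order of the kernel, on $V^s/\varpi^2V^s$, of the forms in $\mathcal C$ reduced modulo $\varpi^2$.

Suppose that $A_\chi\in\mathcal C$ and $r(\chi)\geq2$. Multiplication by $\varpi$ exchanges the eigenspaces of $\Sel(\chi)$, so each has $\cO^+$-corank $r(\chi)$. Lemma \ref{lem:form} gives $\#\Sel(\chi)^s[\varpi^2]=\nu_s$, and hence
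\[\#(\ker A_\chi)^s=\#\Sel(\chi)^s[\varpi^m]\geq\nu_s\Lambda^2.\]
Also $\ker A_\chi\not\subset\varpi V$. So for at least one sign $s$, at least half of the elements of $(\ker A_\chi)^s$ lie outside $\varpi V$. It follows that
\begin{equation}\label{eq:moment}
\Pr(A_\chi\in\mathcal C,\ r(\chi)\geq2)\leq\sum_{s=\pm}\frac2{\nu_s\Lambda^2}\sum_{v\in V^s\setminus\varpi V}\Pr(A_\chi\in\mathcal C,\ v\in\ker A_\chi).
\end{equation}
The inner sum has at most $\nu_s\Lambda^n$ non-zero terms.

Extend $v$ to an eigenbasis of $V$. The forms in $\cA_2$ with zero first row make up a subgroup $\mathcal B$ of index $\Lambda^{n-1}$. The event on the right of \eqref{eq:moment} is either empty or says that $A_\chi$ lies in a given coset of $\mathcal B$. Detect this coset by the characters of $\cA/\mathcal B$. Those which are non-trivial on $\cA_2$ have level $k\geq2$. On $\cA_k$ they have the form $\be(B(v,w))$ for an eigenvector $w$, so their width is at most $2$. By Proposition \ref{prop:equi},
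\[\Pr(A_\chi\in\mathcal C,\ v\in\ker A_\chi)\leq\Lambda^{1-n}\Pr(A_\chi\in\mathcal C)+\exp(-L^{1/5}).\]
Insert this in \eqref{eq:moment} and sum over $\mathcal C$. The main terms contribute at most $4/\Lambda$. There are $\exp(O(n^2))=\exp(O((\log L)^2))$ error terms, so their total is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
In a good box, choose $m$ cells as in Lemma \ref{lem:boxes}(c). Fix the primes in the other cells and absorb them in $\chi^\flat$. Split each chosen cell according to the restrictions of $\psi_\ell$ to the resulting set $\Sigma$. This gives $L^{O(1)}$ classes. So the classes with fewer than $z_i\exp(-L^{1/5})$ elements make up a proportion $o(1)$ of the cell.

Thus all but a proportion $o(1)$ of the box is a disjoint union of grids. By Proposition \ref{prop:corank}, the number of $\chi$ with $f(\chi)\leq X$ and $r(\chi)\geq2$ is at most $(4p^{1-m/2}+o(1))\cN(2X)$. As $m$ can be arbitrarily large, these $\chi$ have density zero. Now use \eqref{eq:rank}.
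\end{proof}

\section{Elements of large order}
Proposition \ref{prop:equi} says nothing about $A_\chi$ modulo $\varpi^2$. We force this reduction to have a large kernel by making the two eigenspaces of $\Sel_1$ very unequal. Write $n^\pm(\chi)$ for their dimensions. The following lemma uses the method of \cite{MR3}.

\begin{lem}\label{lem:unequal}
The difference $n^+(\chi)-n^-(\chi)$ is unbounded above on $\cX$.
\end{lem}
\begin{proof}
Given $\chi$, we construct a twist with dimensions $n^++1$ and $|n^--1|$. The lemma follows by iteration.

Let $\Sigma$ consist of $\Sigma_0$ and the primes dividing $f(\chi)$. Let $K'/M(\mu_p)$ be cut out by $H^1(G_\Sigma,\mu_p(\eps))$. As a $G_\Q$-module, its Galois group is a sum of copies of $\mu_p(\eps)$. The abelianisation of $\Gal(M(E[p])/M(\mu_p))=\SL_2(\F_p)$ is trivial if $p\geq5$, and is the module $\mu_3$ if $p=3$. So these two extensions are linearly disjoint, and some element of $G_{K'}$ acts on $E[p]$ as a non-trivial unipotent matrix.

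By Lemma \ref{lem:onto} and Chebotarev's theorem, there is a prime $\ell\notin\Sigma$, split in $K'$ and with non-trivial unipotent Frobenius, such that
\begin{itemize}
\item the localisation of $\Sel_1(\chi)^+$ at $\ell$ is zero;
\item the localisation of $\Sel_1(\chi)^-$ at $\ell$ is non-zero if $n^->0$.
\end{itemize}
Since $\ell$ splits in $K'$, Poitou-Tate duality provides $\psi\in\cX$ which is trivial at $\Sigma$ and ramified exactly at $\ell$. Replacing $\chi$ by $\chi+\psi$ changes only the local condition at $\ell$.

For $W=E[p]$ or $E[p](\eps)$, the space $H^1(\Q_\ell,W)$ is a plane with exactly two isotropic lines. These are the old and the new condition. By duality, the image of the Selmer group relaxed at $\ell$ is one of them. So the dimension falls by one if the old localisation is non-zero, and rises by one otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
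It suffices to embed $(\Z/p^a)^d$ for all $a,d\geq1$. Put $d'=d+r_p(E/M)+p-1$. Fix $\chi^\flat$ with $n^+-n^-\geq d'$, and put $n=n^++n^-$. Choose $N\geq a$ so large that
\begin{equation}\label{eq:N}
4p^{1-m/2}<p^{-a(p-1)n^2}.
\end{equation}
There are $\gg X/\log X$ silent primes $\ell\leq X$ outside $\Sigma$ for which the $\psi_\ell$ have the same restrictions to $\Sigma$. Divide them into $m$ nearly equal sets $J_i$, and take $a_i=(-1)^i$. For large $X$ this is a grid. As $m$ is even, its members agree with $\chi^\flat$ at $\Sigma$, so their common group $\Sel_1$ is $\Sel_1(\chi^\flat)$.

Here $n$ is fixed, so Proposition \ref{prop:equi} applies to every character which is non-trivial on $\cA_2$. Hence, for each $A\in\cA$,
\begin{equation}\label{eq:unif}
\Pr(A_\chi=A)=\Pr(A_\chi\in A+\cA_2)/\#\cA_2+o(1).
\end{equation}
The $\varpi$-torsion of $\ker A_\chi$ has dimension $n$, so $A_\chi\in\cA_1$. By \eqref{eq:B}, the reduction of $A_\chi/\varpi$ vanishes on $U^+\times U^+$. Its kernel therefore contains a subspace of $U^+/pU^+$ of dimension $d'$.

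Thus every coset of $\cA_2$ that occurs contains a form which, in a suitable eigenbasis, has $d'$ zero rows. The subgroup $\cA_{a(p-1)}$ has index at most $p^{a(p-1)n^2}$ in $\cA_2$. By \eqref{eq:unif}, these $d'$ rows of $A_\chi$ vanish modulo $p^a$ for a proportion at least $p^{-a(p-1)n^2}+o(1)$ of the grid. For such $\chi$, Lemma \ref{lem:form} gives $(\Z/p^a)^{d'}\subset\Sel(\chi)$. By \eqref{eq:N} and Proposition \ref{prop:corank}, a positive proportion of the grid satisfies both this and $r(\chi)\leq1$. Letting $X$ grow, we obtain infinitely many such fields $F=F_\chi$.

Since $E(M)[p]=0$, the inclusion $E_\chi\subset\Res_{F/M}E$ embeds $\Sel(\chi)$ in the $p^\infty$-Selmer group of $E/F$. The kernel of the map from that group to $\Sha(E/F)$ is $(\Q_p/\Z_p)^{r(E/F)}$, and $r(E/F)\leq d'-d$ by \eqref{eq:rank}. So $\Sha(E/F)$ contains a quotient of $(\Z/p^a)^{d'}$ by a subgroup with at most $d'-d$ generators. Such a quotient contains $(\Z/p^a)^d$.
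\end{proof}

\end{document}
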